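\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{explication}[theorem]{Explication}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Span}{\mathbb{S}\mathsf{pan}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\mathbin{\triangleleft}}
\newcommand{\El}{{\textstyle\int}}
\newcommand{\proto}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\to$}}}
\DeclareMathOperator{\Inst}{Inst}
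\DeclareMathOperator{\Dopf}{Dopf}

\begin{document}

\title{Graphs of actions; \\ Or, a short proof that instances are
discrete opfibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlson and Patterson proved that the instances of a span-valued model $B$ of a
double theory, simple or cartesian, are equivalent to the discrete opfibrations
over $B$. Their proof assembles the model of elements one component at a time
and verifies the axioms separately in each direction. We give a short proof of
the full theorem that relies on no earlier result about double categories. The
elements of an instance are the objects of a larger model, which can be written
down without knowing the action. The action satisfies the instance axioms
exactly when its graph is a submodel of this larger model. Read forwards and
backwards, this observation gives the two halves of the correspondence.
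\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Span$ be the double category of sets, functions, and spans. A lax double
functor $\D\to\Span$ is a category-like structure whose shape is prescribed by
$\D$. It may be a category, a profunctor, a monad, or, if products are to be
preserved, a multicategory. Lambert and Patterson \cite{LP} call $\D$ a
\emph{double theory} and the lax functor a \emph{model}. Carlson and Patterson
\cite{CP} identified the structures that play the part of set-valued functors on
a model $B$ and named them \emph{instances}. Their main theorem
\cite[Theorem~5.5]{CP} is an equivalence
\[
  \Dopf(B)\simeq\Inst(B)
\]
between discrete opfibrations over $B$ and instances of $B$, compatible with
cartesian structure. Its proof is a long verification, carried out in
\cite[Appendix~C]{CP}. The purpose of this paper is to replace that verification
with a short argument.

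The idea can be seen for a monoid $M$ and a set $H$. The triples
$(a,u,b)\in H\times M\times H$ are the arrows $a\to b$ of a category, in which
the composite of $(a,u,b)$ and $(b,v,c)$ is $(a,uv,c)$. A function
$H\times M\to H$ is a right action exactly when its graph contains the
identities and is closed under composition. The graph is then the category of
elements of the action. Conversely, a discrete opfibration over $M$ with object
set $H$ embeds in the category of triples as the graph of a function, and that
function must therefore be an action.

A model of a double theory has one operation besides identities and composition,
namely transport along cells. An instance has one axiom besides unitality and
associativity, namely naturality. The extra axiom is closure of the graph under
the extra operation, so the argument for monoids carries over. In particular the
model of elements arises as a submodel, and its laxators and their coherence
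come with it.

\subsection*{Historical background}

For ordinary categories, the correspondence between set-valued functors and
discrete opfibrations is classical. Leinster proves a version for generalized
multicategories \cite[Theorem~6.3.1]{Leinster}. Span-valued lax double functors
were singled out as the presheaves of double category theory by Par\'e
\cite{Pare}, and Lambert \cite{Lambert} showed that they correspond to discrete
double fibrations; see also \cite{FM,Arkor}. Those results describe the models
themselves as fibrations over the theory. The theorem considered here concerns
actions of a fixed model.

\subsection*{Related work}

The closest work is \cite{CP}, to which the theorem and the definitions of
instance and of discrete opfibration of models are due. We know of no other
proof of the theorem. Carlson and Patterson already observe that the coherence
of the model of elements comes from that of $B$, and that a map of discrete
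opfibrations is determined on objects. Our treatment of the cartesian case is
essentially theirs. They also identify instances with copresheaves on a category
$\kappa B$, the collage of $B$. This does not reduce the theorem to the
classical one, since one must still identify discrete opfibrations of categories
over $\kappa B$ with discrete opfibrations of models over $B$. Lambert, Myers,
and Patterson \cite{LMP} prove a different elements correspondence, between
twisted copresheaves on a double category and cloven loosely discrete
opfibrations.

The ingredients of our proof are familiar. For categories,
Construction~\ref{cons:triples} is the usual inverse image along a map of
objects, known for groupoids as the pullback groupoid. Lemma~\ref{lem:graph} is
modeled on the fact that a function between algebras is a homomorphism exactly
when its graph is a subalgebra. Treating an action as a family of relations is
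also the viewpoint of relational presheaves, which correspond to faithful
functors; see Niefield \cite{Niefield}. What we contribute is the use of these
ideas to prove the theorem for all double theories.

\subsection*{Contents of the paper}

Section~\ref{sec:background} restates the definition of a model in terms of
elements. Section~\ref{sec:instances} does the same for instances, constructs
the model of triples, and characterizes instances by their graphs.
Section~\ref{sec:dopf} deduces the main theorem and compares the proof with the
original one. Appendix~\ref{app:modules}, which the proof does not use, relates
our notation to the description of instances as modules.

\section{Background: models in terms of their elements}\label{sec:background}

We follow the conventions of \cite{CP}. A double category $\D$ has a category
$\D_0$ of objects and tight morphisms, a category $\D_1$ of loose morphisms and
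cells, and source and target functors $s,t:\D_1\to\D_0$. The \define{sides} of a
cell $\alpha$ are the tight morphisms $s\alpha$ and $t\alpha$. Tight composition
is written $\cdot$ and loose composition $\odot$, both in diagrammatic order.
Their identities are written $1$ and $\id$, respectively.

\begin{definition}[Theories and models]
A \define{double theory} is a small strict double category $\D$. A
\define{model} of $\D$ is a lax double functor $\D\to\Span$, and a
\define{morphism} of models is a strict tight transformation.

The theory is \define{cartesian} if $\D_0$ and $\D_1$ have finite products,
preserved by $s$, $t$, $\id$, and $\odot$. A model of such a theory is
\define{cartesian} if its underlying functors $\D_0\to\Set$ and
$\D_1\to\Span_1$ preserve finite products.
\end{definition}

Models will not be assumed cartesian unless we say so.

\begin{explication}[Models, elementwise]\label{expl:model}
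A model $X$ has a functor $X_0:\D_0\to\Set$. We call the elements of the sets
$Xx$ the \define{objects} of $X$ and write $f_*a$ for $(Xf)(a)$. For each loose
morphism $m:x\proto y$ it has a set $Xm$ of \define{arrows} $u:a\to b$, each
with a source $a\in Xx$ and a target $b\in Xy$. There are three operations.
\begin{itemize}
\item \define{Transport}, the value of $X$ on cells. A cell $\alpha:m\to m'$
  with sides $f,g$ takes $u:a\to b$ in $Xm$ to $\alpha_*u:f_*a\to g_*b$ in
  $Xm'$.
\item \define{Composition}, the laxator. Arrows $u:a\to b$ in $Xm$ and
  $v:b\to c$ in $Xn$ have a composite $u\odot v:a\to c$ in $X(m\odot n)$.
\item \define{Identities}, the unitor. An object $a\in Xx$ has an arrow
  $\id_a:a\to a$ in $X(\id_x)$.
\end{itemize}
The axioms are functoriality on cells, naturality of the laxators and unitors,
associativity, and unitality:
\begin{equation}\label{eq:model}
\begin{aligned}
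  (\alpha\cdot\alpha')_*u&=\alpha'_*(\alpha_*u), &
  (1_m)_*u&=u,\\
  (\alpha\odot\beta)_*(u\odot v)&=\alpha_*u\odot\beta_*v, &
  (\id_f)_*\id_a&=\id_{f_*a},\\
  (u\odot v)\odot w&=u\odot(v\odot w), &
  \id_a\odot u&=u=u\odot\id_b.
\end{aligned}
\end{equation}
Since $X_0$ is a functor, the two sides of each equation are a priori
\emph{parallel}: they have the same source and the same target.

A morphism $\varphi:X\to Y$ consists of a natural transformation
$\varphi_0:X_0\to Y_0$, its \define{object part}, and functions $Xm\to Ym$
preserving sources, targets, and the three operations.

Products in $\Span_1$ are computed separately on the apex and the two feet, and
the feet of $Xm$ are $X_0(sm)$ and $X_0(tm)$. So a model of a cartesian theory
is cartesian exactly when $X_0$ and the apex functor $X_1:\D_1\to\Set$,
$m\mapsto Xm$, preserve finite products.
\end{explication}

\begin{definition}[Wide submodel]
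A \define{wide submodel} of $X$ is a choice of subsets $Sm\subseteq Xm$ that
contain the identities and are closed under transport and composition. It is a
model with the same objects as $X$, since it inherits the equations
\eqref{eq:model}.
\end{definition}

\begin{remark}[Images]\label{rem:image}
If $\varphi:X\to Y$ is the identity on objects and injective on each $Xm$, then
its image is a wide submodel and $\varphi$ is an isomorphism onto it. Indeed,
$\varphi u$ and $\varphi v$ are composable only if $u$ and $v$ are. Hence every
operation on the image is the image of the same operation in $X$.
\end{remark}

\section{Instances and their graphs}\label{sec:instances}

Fix a double theory $\D$ and a model $B$. In \cite[Definitions~3.5
and~3.6]{CP}, an instance of $B$ consists of spans $1\leftarrow Hx\to Bx$,
functorial in $x$, with globular action cells $Hx\odot Bm\to Hy$ that are
natural, associative, and unital. We write this definition out on elements,
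keeping the data apart from the axioms.

\begin{definition}[Families and pre-instances]
A \define{family} over $B$ is a functor $H:\D_0\to\Set$ with a natural
transformation $\pi:H\to B_0$. A \define{map of families} is a natural
transformation over $B_0$. We again write $f_*a$ for $(Hf)(a)$.

A \define{pre-instance} is a family $H$ with an operation $\act$ of the
following type, subject to no axioms. For each $m:x\proto y$, each $a\in Hx$,
and each $u\in Bm$ with source $\pi a$, it gives an element $a\act u\in Hy$
lying over the target of $u$.
\end{definition}

\begin{definition}[Instances]\label{def:instance}
An \define{instance} of $B$ is a pre-instance satisfying
\begin{align}
  g_*(a\act u)&=f_*a\act\alpha_*u, \label{eq:nat}\\
  (a\act u)\act v&=a\act(u\odot v), \label{eq:assoc}\\
  a&=a\act\id_{\pi a} \label{eq:unit}
\end{align}
whenever these make sense, where $\alpha$ is a cell with sides $f,g$. A
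\define{morphism} of instances is a map of families $\mu$ such that
\begin{equation}\label{eq:equiv}
  \mu(a\act u)=\mu a\act u.
\end{equation}
The resulting category is $\Inst(B)$.

When $\D$ and $B$ are cartesian, an instance is \define{cartesian} if
$x\mapsto(1\leftarrow Hx\to Bx)$ preserves finite products. The feet already do
so, and the condition is therefore that $H:\D_0\to\Set$ preserve finite
products.
\end{definition}

Every family is the object part of a model, whether or not it carries an action.

\begin{construction}[Model of triples]\label{cons:triples}
Given a family $H$, define $B[H]$ by taking $B[H]_0=H$ and, for $m:x\proto y$,
\[
  B[H]m=\{(a,u,b)\mid a\in Hx,\ b\in Hy,\ u:\pi a\to\pi b\text{ in }Bm\}.
\]
The triple $(a,u,b)$ has source $a$ and target $b$. The operations are
\begin{align*}
  \alpha_*(a,u,b)&=(f_*a,\ \alpha_*u,\ g_*b),\\
  (a,u,b)\odot(b,v,c)&=(a,\ u\odot v,\ c),\\
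  \id_a&=(a,\ \id_{\pi a},\ a),
\end{align*}
the first being well defined because $\pi$ is natural. In each of the equations
\eqref{eq:model}, the outer coordinates agree because the two sides are
parallel, and the middle coordinates agree because $B$ is a model. Thus $B[H]$
is a model, and $(a,u,b)\mapsto u$ extends $\pi$ to a morphism $B[H]\to B$.
\end{construction}

For any morphism of models $p:E\to B$, the object part $p_0:E_0\to B_0$ is a
family.

\begin{lemma}[Maps into the model of triples]\label{lem:maps}
Let $p:E\to B$ be a morphism of models and $\mu:E_0\to H$ a map of families.
There is exactly one morphism $\hat\mu:E\to B[H]$ over $B$ with object part
$\mu$. It sends $e:a\to b$ to $(\mu a,\,pe,\,\mu b)$.
\end{lemma}

\begin{proof}
The source, the target, and the image in $B$ of $\hat\mu e$ are prescribed,
which forces the formula. The triple is an arrow of $B[H]$ because $\mu$ lies
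over $B_0$. Applying any of the three operations before or after $\hat\mu$ gives
parallel arrows, by naturality of $\mu$ in the case of transport. These arrows
have the same middle coordinate because $p$ preserves the operation, so they are
equal.
\end{proof}

The \define{graph} $\Gamma H$ of a pre-instance $H$ consists of the arrows of
$B[H]$ of the form $(a,\,u,\,a\act u)$.

\begin{lemma}[Instances are detected by their graphs]\label{lem:graph}
A pre-instance $H$ is an instance if and only if $\Gamma H$ is a wide submodel
of $B[H]$.
\end{lemma}

\begin{proof}
The transports of arrows of $\Gamma H$, the composites of arrows of $\Gamma H$,
and the identities are, respectively, the triples
\[
  \bigl(f_*a,\ \alpha_*u,\ g_*(a\act u)\bigr),\qquad
  \bigl(a,\ u\odot v,\ (a\act u)\act v\bigr),\qquad
  \bigl(a,\ \id_{\pi a},\ a\bigr).
\]
A triple lies in $\Gamma H$ when its third coordinate is its first acted on by
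its second. For these three triples, that condition is \eqref{eq:nat},
\eqref{eq:assoc}, and \eqref{eq:unit}, respectively.
\end{proof}

\begin{example}[Graphs over a functor]
Let $\D$ be freely generated by one tight morphism $f$, so that $B$ is a functor
$F:C\to C'$. Closure of $\Gamma H$ under composition and identities says that
the fibers of $H$ form functors $P:C\to\Set$ and $P':C'\to\Set$. Closure under
transport along $\id_f$ says that $f_*$ is a natural transformation
$P\to P'\circ F$.
\end{example}

\section{Discrete opfibrations and the elements correspondence}\label{sec:dopf}

The tabulator of a span is its apex, so for span-valued models
\cite[Definition~5.1]{CP} reads as follows.

\begin{definition}[Discrete opfibration]\label{def:dopf}
A morphism of models $p:E\to B$ is a \define{discrete opfibration} if, for every
$m:x\proto y$, the source map and $p$ induce a bijection
\begin{equation}\label{eq:dopf}
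  Em\longrightarrow Ex\times_{Bx}Bm.
\end{equation}
That is, for each $a\in Ex$, each $u\in Bm$ with source $pa$ has a unique
\define{lift} to an arrow of $Em$ with source $a$. We write $\Dopf(B)$ for the
full subcategory of models over $B$ on the discrete opfibrations.
\end{definition}

\begin{theorem}[Carlson and Patterson]\label{thm:main}
For every span-valued model $B$ of a double theory $\D$, there is an equivalence
of categories
\[
  \nabla:\Dopf(B)\leftrightarrows\Inst(B):\El.
\]
If $\D$ and $B$ are cartesian, it restricts to an equivalence between the full
subcategories of discrete opfibrations with cartesian domain and of cartesian
instances.
\end{theorem}

\begin{proof}\leavevmode
\begin{enumerate}
\item (The model of elements) For an instance $H$, let $\El H$ be its graph
  $\Gamma H$, which is a model over $B$ by Lemma~\ref{lem:graph}. It is a
  discrete opfibration, since $(a,u,a\act u)$ is its only arrow over $u$ with
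  source $a$.

\item (Full faithfulness) Let $H$ and $K$ be instances. A morphism
  $\El H\to\El K$ over $B$ is a morphism $\El H\to B[K]$ over $B$ that lands in
  $\Gamma K$. By Lemma~\ref{lem:maps}, it amounts to a map of families
  $\mu:H\to K$ for which all the triples
  \[
    \hat\mu(a,\,u,\,a\act u)=\bigl(\mu a,\ u,\ \mu(a\act u)\bigr)
  \]
  lie in $\Gamma K$. This condition is \eqref{eq:equiv}. So taking object parts
  is a bijection from morphisms $\El H\to\El K$ over $B$ to morphisms of
  instances $H\to K$. These bijections preserve composites and identities, and
  their inverses make $\El$ a fully faithful functor.

\item (Essential surjectivity) Let $p:E\to B$ be a discrete opfibration. Make
  the family $E_0$ into a pre-instance $\nabla p$ by letting $a\act u$ be the
  target of the lift of $u$ at $a$. Applied to the identity of $E_0$,
  Lemma~\ref{lem:maps} gives a morphism over $B$,
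  \[
    \eta_p:E\to B[E_0],\qquad (e:a\to b)\mapsto(a,\,pe,\,b),
  \]
  which is the identity on objects. Since \eqref{eq:dopf} is a bijection,
  $\eta_p$ is injective with image $\Gamma(\nabla p)$. By
  Remark~\ref{rem:image}, this graph is a wide submodel isomorphic to $E$. Hence
  $\nabla p$ is an instance by Lemma~\ref{lem:graph}, and
  $\eta_p:E\cong\El\nabla p$ over $B$.

  Thus $\El$ is an equivalence. The quasi-inverse determined by the $\eta_p$
  sends $p$ to $\nabla p$ and a morphism to its object part, and
  $\nabla\El H=H$.

\item (The cartesian case) Let $\D$ and $B$ be cartesian and let $p:E\to B$ be a
  discrete opfibration. The bijections \eqref{eq:dopf} are natural in $m$, so
  \[
    E_1\cong(E_0\circ s)\times_{B_0\circ s}B_1
  \]
  as functors $\D_1\to\Set$. If $E_0$ preserves finite products, then so do the
  three functors on the right, and so does their pullback, because products
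  commute with pullbacks. Therefore $E$ is cartesian exactly when $E_0$
  preserves finite products, that is, exactly when $\nabla p$ is cartesian.
  Since $\nabla\El H=H$, it follows that $\El H$ is cartesian exactly when $H$
  is. \qedhere
\end{enumerate}
\end{proof}

\subsection{Comparison with the original proof}

Our $\nabla$ is the functor of \cite{CP}. Our $\El$ becomes theirs on deleting
the redundant last coordinate of $(a,u,a\act u)$. Keeping that coordinate is
what shortens the proof: it places the model of elements inside a model whose
operations are defined, and satisfy their axioms, before any action is given.
The table records what becomes of the steps of \cite[Appendix~C]{CP}.

\begin{center}
\small
\begin{tabular}{@{}p{0.52\textwidth}p{0.41\textwidth}@{}}
\toprule
Original proof & This proof\\
\midrule
Construct the cells, laxators, and unitors of $\El H$ from pullbacks, and show
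that each is a map of spans. & Lemma~\ref{lem:graph}, read forwards.\\
\addlinespace
Check the naturality, associativity, and unitality of $\nabla p$. &
Lemma~\ref{lem:graph}, read backwards.\\
\addlinespace
Check five groups of lax functor axioms for $\El H$. & Inherited from $B[H]$,
where they hold coordinatewise.\\
\addlinespace
Construct $\El\mu$ and check it against cells, unitors, and laxators; separately
check that $\nabla\varphi$ is a morphism. & One bijection of hom-sets, from
Lemma~\ref{lem:maps}.\\
\bottomrule
\end{tabular}
\end{center}

\begin{remark}[Equivalence versus isomorphism]
The original proof ends by saying that, once pullbacks are chosen, the two
functors are bijective on objects. This has to be read up to renaming the arrows
of $E$, which changes $p$ without changing $\nabla p$. The isomorphism $\eta_p$
is the required renaming, and it involves no choices.
\end{remark}

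\begin{thebibliography}{LMP26}

\bibitem[Ark25]{Arkor}
N.~Arkor, \emph{Exponentiable virtual double categories and presheaves for
double categories}, arXiv:2508.11611, 2025.

\bibitem[CP25]{CP}
K.~Carlson and E.~Patterson, \emph{Presheaves on lax double functors; or,
instances of models of double theories}, arXiv:2510.08861, 2025.

\bibitem[FM24]{FM}
B.~Fr\"ohlich and L.~Moser, \emph{Yoneda lemma and representation theorem for
double categories}, arXiv:2402.10640, 2024.

\bibitem[Lam21]{Lambert}
M.~Lambert, \emph{Discrete double fibrations}, Theory and Applications of
Categories \textbf{37} (2021), 671--708.

\bibitem[Lei04]{Leinster}
T.~Leinster, \emph{Higher Operads, Higher Categories}, London Mathematical
Society Lecture Note Series 298, Cambridge University Press, 2004.

\bibitem[LMP26]{LMP}
M.~Lambert, D.~J.~Myers, and E.~Patterson, \emph{Twisted double functors and
loosely discrete opfibrations}, arXiv:2607.06823, 2026.

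\bibitem[LP24]{LP}
M.~Lambert and E.~Patterson, \emph{Cartesian double theories: a
double-categorical framework for categorical doctrines}, Advances in Mathematics
\textbf{444} (2024), 109630.

\bibitem[Nie04]{Niefield}
S.~Niefield, \emph{Change of base for relational variable sets}, Theory and
Applications of Categories \textbf{12} (2004), 248--261.

\bibitem[Par11]{Pare}
R.~Par\'e, \emph{Yoneda theory for double categories}, Theory and Applications
of Categories \textbf{25} (2011), 436--489.

\end{thebibliography}

\appendix

\section{Instances as modules}\label{app:modules}

Both the original proof and ours work with the explicit definition of an
instance. Carlson and Patterson arrive at that definition from another one: a
module from the terminal model to $B$ with trivial left action
\cite[Definition~3.3]{CP}. For a reader who prefers to start there, we repeat
their reduction in our notation.

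A module from the terminal model to $B$ is a functor $M:\D_1\to\Set$ over
$B_0\circ t$, with actions
\[
  \lambda_{m,n}:Mn\to M(m\odot n),\qquad
  \rho_{m,n}:Mm\times_{By}Bn\to M(m\odot n)
\]
over $Bz$, for $m:x\proto y$ and $n:y\proto z$. The actions are natural,
associative, and unital, and they commute with each other. The left action is
trivial when every $\lambda_{m,n}$ is an identity.

In that case $M(m\odot n)=Mn$, and naturality of $\lambda$ says that
$M(\alpha\odot\beta)=M\beta$. Taking $n$ and $\beta$ to be loose identities
gives $M=H\circ t$ for the family $H=M\circ\id$. Commutation of the actions says
that $\rho_{l\odot m,n}=\rho_{m,n}$, or equivalently that $\rho_{m,n}$ does not
depend on $m$. Write $a\act u$ for $\rho_{m,n}(a,u)$. The remaining axioms are
the naturality, associativity, and unitality of $\rho$, which are now
\eqref{eq:nat}--\eqref{eq:unit}. Conversely, these formulas turn any instance
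into a module with trivial left action.

A globular modulation between two such modules is a natural transformation $\mu$
over $B_0\circ t$ that commutes with both actions. It commutes with $\lambda$
exactly when $\mu_m=\mu_{\id_y}$ for all $m:x\proto y$, so that it is a map of
families. It then commutes with $\rho$ exactly when \eqref{eq:equiv} holds.
Finally, in the cartesian case $t$ and $\id$ preserve finite products, so
$M=H\circ t$ preserves them if and only if $H=M\circ\id$ does.

\end{document}
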